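\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GI}{\Gamma_{\mathcal I}}
\newcommand{\GE}{\Gamma_{\mathcal E}}
\newcommand{\GU}{\Gamma_{\mathcal U}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

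\title[Well-posedness and homogenization for plant cell wall biomechanics]{A short proof of well-posedness and homogenization for the Ptashnyk--Seguin models of plant cell wall biomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ptashnyk and Seguin proved well-posedness and homogenization theorems for two models of a plant cell wall, in which linear elasticity is coupled in both directions to reaction-diffusion and ordinary differential equations. We give one short proof of all these theorems. A linear estimate, obtained from Nash's inequality, shows that the two microscopic and the two macroscopic problems are solved by the same Picard iteration, at a rate independent of the microstructure. The limit can therefore be taken one iterate at a time, and only linear, uncoupled equations have to be homogenized.
\end{abstract}

\maketitle

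{\small\noindent{\it Key words:} Homogenization; elasticity; reaction-diffusion equations; Nash inequality; Picard iteration; plant modelling.

\noindent{\it AMS subject classifications:} 35B27, 35K57, 35Q92, 74Q05.}

\section*{Introduction}

The wall of a plant cell is a composite of stiff cellulose microfibrils and a soft matrix. Calcium-pectin cross-links stiffen the matrix, and mechanical stress breaks them. Ptashnyk and Seguin \cite{PS} described this feedback by coupling linear elasticity to equations for five chemical densities, posed in the perforated domain that the matrix occupies. In their Model~I the cross-links are immobile and the reactions depend on a local average of the stress. In their Model~II the cross-links diffuse and the reactions depend pointwise on the strain. Their main results, Theorems~2.1--2.4 of \cite{PS}, say that both models are well posed, with estimates uniform in the period $\ve$ of the microstructure, and identify the limits as $\ve\to0$.

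The obstacle is a mismatch of norms. The strain is controlled only in $L^2$, and to compare two strains in $L^2$ one has to compare the cross-link densities in $L^\infty$. In \cite{PS} this gap is bridged by the $L^p$-iteration of Alikakos \cite{Alikakos}, run for the bounds and again for the contraction inequality, in each of the two models. Solutions are built from invariant regions and from the fixed-point theorems of Schauder, Schaefer and Banach. The limit is then found by compactness of the nonlinear solutions, with an additional argument for the immobile cross-links. Viscoelastic, poroelastic, random and locally periodic variants were studied in \cite{PSv,PP1,PP2,P26}. The Alikakos iteration is used again in \cite{PP1} and in the recent paper \cite{P26}, and we know of no later simplification of the proofs in \cite{PS}.

Our proof rests on two observations. First, a solution of the \emph{linear} diffusion equation with bulk source $f$ and boundary flux $g$ satisfies
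\[
\|w(t)\|_{L^\infty}\le\|w(0)\|_{L^\infty}+C\int_0^t(t-s)^{-5/6}\big(\|f(s)\|_{L^2}+\|g(s)\|_{L^\infty}\big)\,ds ,
\]
with $C$ independent of $\ve$. This needs no iteration over exponents. Since the kernel is integrable, freezing all nonlinear terms at once gives a contraction in $L^\infty$ on the whole time interval, for both models and for their macroscopic limits. Second, the Picard iterates converge uniformly in $\ve$, so it is enough to let $\ve\to0$ in each iterate. Compactness is then needed only for linear equations, and the ordinary differential equation is handled by an integration in time.

The tools are classical. The decay estimate behind the inequality above is due to Nash \cite{Nash}; see \cite{Daners} for operators with boundary conditions and \cite{Nittka} for $L^\infty$-estimates with inhomogeneous Neumann data on a fixed domain. The exponentially weighted norm is Bielecki's \cite{Bielecki}. Stability of fixed points of uniform contractions is an old principle \cite{Nadler}, which is used for semilinear evolution equations in, e.g., \cite{BK}. Arguments of implicit function type in the maximum norm were applied to elliptic homogenization in \cite{NR,Recke}. From \cite{PS} we keep the choice of $L^\infty$ as the contraction norm, the elementary Lipschitz estimate for the strain, and the energy argument for its strong convergence, which goes back to \cite{Allaire}. All three are proved or implemented below, and no result of \cite{PS} is assumed.

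Section~\ref{s:model} describes the models and Section~\ref{s:main} states the theorems. Existence, uniqueness and the estimates are proved in Section~\ref{s:exist}, and convergence in Section~\ref{s:conv}. Section~\ref{s:sum} is a brief summary.

\section{Formulation of the microscopic models}\label{s:model}

Let $\Omega=(0,a_1)\times(0,a_2)\times(0,a_3)$ and $\hat x=(x_1,x_2)$. The faces $\{x_1=0\}$ and $\{x_1=a_1\}$ are called $\GI$ and $\GE$, their union is $\Sigma$, and $\GU$ is the union of the faces $\{x_2=0\}$ and $\{x_2=a_2\}$. We fix $T,\delta>0$ and write $A_T=(0,T)\times A$ for a set $A$.

Let $Y=(0,1)^2$, let $Y_F$ be open with $\overline{Y_F}\subset Y$, and put $Y_M=Y\setminus\overline{Y_F}$ and $\theta=|Y_M|$. As the extension results used in \cite{PS} also require, $Y_M$ is connected and Lipschitz. A cell $\ve(Y+k)\times(0,a_3)$, $k\in\mathbb Z^2$, is \emph{complete} if it lies in $\Omega$. The part of $\Omega$ not covered by complete cells is $\Lambda_\ve$, and $|\Lambda_\ve|\le C\ve$. The matrix $\Omega_M^\ve$ is obtained from $\Omega$ by removing the microfibril $\ve(\overline{Y_F}+k)\times(0,a_3)$ from each complete cell. The elasticity tensor is the $Y$-periodic function
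\[
\bbE(b,y)=\bbE_M(b)\chi_{Y_M}(y)+\bbE_F\chi_{Y_F}(y).
\]

The unknowns are the displacement $\bu$, with strain $\be(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$, and the densities
\[
z=(z_1,\dots,z_5)=(p_1,p_2,n_1,n_2,b)
\]
of methylesterified pectin, the enzyme PME, demethylesterified pectin, calcium and cross-links. They are $a_3$-periodic in $x_3$ and satisfy
\begin{equation}\label{chem}
\begin{aligned}
\partial_tz_i-\dv(D_i\nabla z_i)&=r_i(z,m)&&\text{in }\Omega^\ve_{M,T},\qquad z_i(0)=z_{0,i},\\
D_i\nabla z_i\cdot\nu&=j_i(z,N)&&\text{on }\Sigma_T,
\end{aligned}
\end{equation}
with zero flux through $\GU$ and through the surfaces of the microfibrils, and
\begin{equation}\label{mech}
\dv\sigma=0\ \text{ in }\Omega_T,\qquad \sigma\nu=-p_{\mathcal I}\nu\ \text{ on }\GI,\qquad \sigma\nu=\mathbf f\ \text{ on }\GE\cup\GU .
\end{equation}
Here $\sigma=\bbE(b,\hat x/\ve)\be(\bu)$ is the stress and
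\begin{equation}\label{N}
N(t,x)=\Big(\frac1{|B_\delta(x)\cap\Omega|}\int_{B_\delta(x)\cap\Omega}\tr\sigma(t,\tilde x)\,d\tilde x\Big)^+,\qquad x\in\overline\Omega .
\end{equation}
With $p=(p_1,p_2)$ and $n=(n_1,n_2)$, the boundary flux is
\[
j=\big(J_p(p),\,N\,G(n),\,0\big)\ \text{ on }\GI,\qquad j=\big(-\gamma_pp,\,J_n(n),\,-\gamma_bb\big)\ \text{ on }\GE .
\]
The two models differ in $D_5$ and in the mechanical signal $m$.

\smallskip
\noindent{\bf Model I.} Here $D_5=0$, $\gamma_b=0$, $m=N$, and
\[
r=\big(-F_p(p),\ F_n(p,n)+R_n(n,b,m),\ R_b(n,b,m)\big).
\]
\noindent{\bf Model II.} Here $D_5$ is positive definite, $m=\be(\bu)$, and
\[
r=\big(-F_p(p),\ F_n(p,n)+Q_n(n,b,m),\ Q_b(n,b,m)\big).
\]

We call $z_5$ in Model~I \emph{immobile}, and every other component \emph{diffusing}.

\begin{assumption}\label{ass}
\begin{enumerate}
\item For each diffusing component, $D_i$ is a symmetric positive definite matrix.
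\item The tensors $\bbE(b,y)$ have the major and minor symmetries. They are bounded and positive definite on symmetric matrices, uniformly in $b\ge0$ and $y$, and $\bbE_M$ is locally Lipschitz on $[0,\infty)$.
\item $z_0\in L^\infty(\Omega)^5$ is non-negative, $p_{\mathcal I}\in H^1(0,T;L^2(\GI))$ and $\mathbf f\in H^1(0,T;L^2(\GE\cup\GU))^3$.
\item If $z\ge0$, $z_i=0$ and $N\ge0$, then $r_i(z,m)\ge0$ and $j_i(z,N)\ge0$.
\item For every $R>0$, all $z,z'\in[0,R]^5$ and all $N,N'\in[0,R]$,
\[
\begin{aligned}
|r(z,m)-r(z',m')|&\le C_R\big[(1+|m|)|z-z'|+|m-m'|\big],\\
|j(z,N)-j(z',N')|&\le C_R\big[|z-z'|+|N-N'|\big].
\end{aligned}
\]
Here $m,m'\in[0,R]$ in Model~I, and $m,m'$ are arbitrary symmetric matrices in Model~II.
\item Let $I$ be one of the blocks $\{1\}$, $\{2\}$, $\{3,4,5\}$. If $z\ge0$, $N\ge0$, and $z_l\le K$ for all $l<\min I$, then for $i\in I$
\[
r_i(z,m)\le C_K(1+|m|)\Big(1+\sum_{l\in I}z_l\Big),\qquad j_i(z,N)\le C_K(1+N)\Big(1+\sum_{l\in I}z_l\Big).
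\]
\end{enumerate}
\end{assumption}

\noindent{\bf Remark.} Assumption~1 of \cite{PS} implies Assumption~\ref{ass}. It contains (1)--(3) and imposes (4) on each term of $r$ and $j$. It takes $F_p,F_n,J_p,J_n,R_n,R_b$ of class $C^1$, $G(n)=(0,\gamma_1-\gamma_2n_2)$ and $\gamma_1,\gamma_2,\gamma_p,\gamma_b\ge0$, and it requires the Lipschitz bound in (5) of $Q_n$ and $Q_b$. This gives (5). Finally, (6) follows from the bounds assumed there for non-negative densities, in which $c$ denotes continuous functions:
\begin{gather*}
F_{p,1}\ge0,\qquad |J_{p,1}|\le C(1+p_1),\qquad |F_{p,2}|+|J_{p,2}|\le c(p_1)(1+p_2),\\
|F_n|\le c(p)+C|n|,\qquad |J_n|\le C(1+|n|),\qquad |R_n|,|R_b|,|Q_n|,|Q_b|\le C(1+|m|)(1+|n|+b).
\end{gather*}

For $O=\Omega_M^\ve$ or $O=\Omega$, let $\cV(O)$ be the space of functions in $H^1(O)$ that are $a_3$-periodic in $x_3$. Put
\[
\cW=\Big\{\bu\in\cV(\Omega)^3:\ \int_\Omega\bu\,dx=0,\ \int_\Omega(\partial_2u_1-\partial_1u_2)\,dx=0\Big\}.
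\]
This space contains no non-zero rigid displacement. By Korn's inequality \cite{OSY}, $\|\be(\bu)\|_{L^2(\Omega)}$ is therefore equivalent on $\cW$ to the $H^1$-norm. The load
\[
\ell_t(\bpsi)=\int_{\GE\cup\GU}\mathbf f(t)\cdot\bpsi-\int_{\GI}p_{\mathcal I}(t)\,\nu\cdot\bpsi
\]
belongs to $H^1(0,T;\cW')$.

\begin{definition}\label{def}
A pair $(z,\bu)$ with $z\ge0$ is a non-negative weak solution of \eqref{chem}--\eqref{N} if the following holds, with $V=\cV(\Omega_M^\ve)$. We have $\bu\in L^2(0,T;\cW)$ and
\[
\int_\Omega\sigma\cdot\be(\bpsi)\,dx=\ell_t(\bpsi)\qquad\text{for all }\bpsi\in\cW\text{ and a.e.\ }t .
\]
Each $z_i$ lies in $L^2(0,T;V)\cap H^1(0,T;V')$, satisfies $z_i(0)=z_{0,i}$, and for all $\varphi\in L^2(0,T;V)$ the integrals below exist and
\[
\int_0^T\langle\partial_tz_i,\varphi\rangle\,dt+\int_{\Omega^\ve_{M,T}}D_i\nabla z_i\cdot\nabla\varphi=\int_{\Omega^\ve_{M,T}}r_i(z,m)\varphi+\int_{\Sigma_T}j_i(z,N)\varphi .
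\]
For the immobile component, $V$ is replaced by $L^2$ and the gradient and boundary terms are dropped.
\end{definition}

The last convention applies throughout, and the trace of the immobile component is defined to be $0$. A weak solution is not assumed to be bounded.

\section{Formulation of the main results}\label{s:main}

The first theorem contains Theorems~2.1 and~2.2 of \cite{PS}. We write $\vartheta_hv(t)=v(t+h)$.

\begin{theorem}\label{th1}
Under Assumption~\ref{ass}, each of Models I and II has exactly one non-negative weak solution $(z^\ve,\bu^\ve)$. There is a constant $C$, independent of $\ve$, such that
\begin{gather}
\|z^\ve\|_{L^\infty(\Omega^\ve_{M,T})}+\|\bu^\ve\|_{L^\infty(0,T;\cW)}\le C,\label{est1}\\
\|\nabla z_i^\ve\|_{L^2(\Omega^\ve_{M,T})}+h^{-1/2}\|\vartheta_hz_i^\ve-z_i^\ve\|_{L^2(\Omega^\ve_{M,T-h})}\le C\label{est2}
\end{gather}
for every diffusing component and all $0<h<T$. In Model~I, moreover,
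\begin{equation}\label{est3}
\|\partial_tb^\ve\|_{L^\infty(\Omega^\ve_{M,T})}+\|\partial_t\bu^\ve\|_{L^2(0,T;\cW)}\le C .
\end{equation}
\end{theorem}

The macroscopic coefficients come from the usual cell problems. Let $\hat\nabla=(\partial_{y_1},\partial_{y_2},0)^T$, and let $\hat\be(\bw)$ be the symmetric part of $\hat\nabla\bw$. For $\xi\in\bbR^3$, $b\ge0$ and a symmetric matrix $A$, define $v_i^\xi\in H^1_{\rm per}(Y_M)/\bbR$ and $\bw^A\in (H^1_{\rm per}(Y)/\bbR)^3$ by
\begin{equation}\label{cell}
\int_{Y_M}D_i(\xi+\hat\nabla v_i^\xi)\cdot\hat\nabla\varphi\,dy=0,\qquad
\int_Y\bbE(b,y)\big(A+\hat\be(\bw^A)\big)\cdot\hat\be(\bpsi)\,dy=0
\end{equation}
for all $\varphi$ and $\bpsi$ in the same spaces. Set
\begin{gather*}
\cD_i\xi=\frac1\theta\int_{Y_M}D_i(\xi+\hat\nabla v_i^\xi)\,dy,\\
\bbW(b,y)A=A+\hat\be(\bw^A),\qquad \bbE_{\rm hom}(b)A=\int_Y\bbE(b,y)\bbW(b,y)A\,dy,
\end{gather*}
with $\cD_5=0$ in Model~I. For a diffusing component, \eqref{cell} gives
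\[
\theta\,\cD_i\xi\cdot\xi'=\int_{Y_M}D_i(\xi+\hat\nabla v_i^\xi)\cdot(\xi'+\hat\nabla v_i^{\xi'})\,dy .
\]
So $\cD_i$ is symmetric. It is positive definite, because on the connected set $Y_M$ the identity $\hat\nabla v=-\xi$ has a periodic solution only for $\xi=0$.

The \emph{macroscopic problem} consists of \eqref{mech} and \eqref{N} with $\sigma=\bbE_{\rm hom}(b)\be(\bu)$, together with
\begin{equation}\label{macro}
\begin{aligned}
\partial_tz_i-\dv(\cD_i\nabla z_i)&=r_i^{\rm eff}&&\text{in }\Omega_T,\qquad z_i(0)=z_{0,i},\\
\cD_i\nabla z_i\cdot\nu&=\theta^{-1}j_i(z,N)&&\text{on }\Sigma_T,
\end{aligned}
\end{equation}
zero flux through $\GU$, and periodicity in $x_3$. Here
\[
r^{\rm eff}=r(z,N)\ \text{ in Model I},\qquad r^{\rm eff}=\frac1\theta\int_{Y_M}r\big(z,\bbW(b,y)\be(\bu)\big)\,dy\ \text{ in Model II}.
\]
Weak solutions are defined as in Definition~\ref{def}, with $V=\cV(\Omega)$.

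To state the convergence we use the extension operator $P_\ve$ of Lemma~\ref{l:ext} and the unfolding operator
\[
\cT_\ve v(x,y)=v\big(\ve[\hat x/\ve]+\ve y,\,x_3\big)\ \text{ for }x\in\Omega\setminus\Lambda_\ve,\qquad \cT_\ve v(x,y)=0\ \text{ for }x\in\Lambda_\ve ,
\]
where $y\in Y$ and $[\,\cdot\,]$ is the integer part. The second theorem contains Theorems~2.3 and~2.4 of \cite{PS}.

\begin{theorem}\label{th2}
Under Assumption~\ref{ass}, the macroscopic problem for each of Models I and II has exactly one non-negative weak solution $(z,\bu)$, and it satisfies the estimates of Theorem~\ref{th1} on $\Omega$. As $\ve\to0$, without passing to a subsequence,
\begin{gather*}
\|z^\ve-z\|_{L^2(\Omega^\ve_{M,T})}\to0,\qquad \bu^\ve\wto\bu\ \text{ weakly$^*$ in }L^\infty(0,T;\cW),\\
\cT_\ve\be(\bu^\ve)\to\bbW(b,y)\be(\bu)\ \text{ strongly in }L^2(\Omega_T\times Y).
\end{gather*}
For every diffusing component, $P_\ve z_i^\ve\to z_i$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(\Omega_T)$ and $L^2(\Sigma_T)$, and $\cT_\ve\nabla z_i^\ve\wto\nabla z_i+\hat\nabla v_i^{\nabla z_i}$ weakly in $L^2(\Omega_T\times Y_M)$.
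\end{theorem}

\section{\textit{A priori} estimates, existence and uniqueness}\label{s:exist}

We give the macroscopic problem the label $\ve=0$ and treat all $\ve\ge0$ together. Put
\[
(O_\ve,D_i^\ve,\rho_\ve)=(\Omega_M^\ve,D_i,1)\ \text{ for }\ve>0,\qquad (O_0,D_i^0,\rho_0)=(\Omega,\cD_i,\theta^{-1}),
\]
and $V=\cV(O_\ve)$. Let $q=\infty$ in Model~I and $q=2$ in Model~II. The symbol $\|\cdot\|_s$ denotes the $L^s$-norm over $O_\ve$ for densities and sources, and over $\Omega\times Y$ for mechanical fields. No constant depends on $\ve\ge0$.

\subsection{The equations of elasticity for a given $b$}

Let
\[
\begin{aligned}
\cH_\ve&=\cW\times\{0\},& \bbE^\ve(b)&=\bbE(b(x),\hat x/\ve)\qquad\text{for }\ve>0,\\
\cH_0&=\cW\times L^2(\Omega;H^1_{\rm per}(Y)/\bbR)^3,\qquad& \bbE^0(b)&=\bbE(b(x),y).
\end{aligned}
\]
For $U=(\bu,\hat\bu)\in\cH_\ve$ put $\be(U)=\be(\bu)+\hat\be(\hat\bu)$. The two terms are orthogonal in $L^2(\Omega\times Y)$, so by Korn's inequalities in $\cW$ and for periodic functions, $\|\be(U)\|_2$ is a Hilbert norm on $\cH_\ve$. Given $t$ and a measurable $b\ge0$ on $O_\ve$, we look for $U\in\cH_\ve$ such that
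\begin{equation}\label{el}
\int_{\Omega\times Y}\bbE^\ve(b)\be(U)\cdot\be(\Psi)=\ell_t(\bpsi)\qquad\text{for all }\Psi=(\bpsi,\hat\bpsi)\in\cH_\ve .
\end{equation}
For $\ve>0$ this is the microscopic equation. For $\ve=0$, by \eqref{cell}, the test functions with $\bpsi=0$ say exactly that $\be(U)=\bbW(b,y)\be(\bu)$. Those with $\hat\bpsi=0$ then say that $\bu$ solves the macroscopic equation.

Write $e=\be(U)$, define $N$ by \eqref{N} with $\sigma=\int_Y\bbE^\ve(b)e\,dy$, and put $m=N$ in Model~I and $m=e$ in Model~II. We write $N^\ve[b]$, $m^\ve[b]$ when the dependence matters.

\begin{lemma}\label{l:el}
Problem \eqref{el} has a unique solution, and $\|e\|_2+\sup_{\overline\Omega}N\le C$, with $C$ independent of $t$ and $b$. If $e',N'$ correspond to $t',b'$, and $0\le b,b'\le R$, then
\[
\|e-e'\|_2+\sup_{\overline\Omega}|N-N'|\le C_R\big(\|b-b'\|_\infty+\|\ell_t-\ell_{t'}\|_{\cW'}\big).
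\]
In particular, the same bounds hold for $\|m\|_q$ and $\|m-m'\|_q$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives the solution and the bound on $e$. Subtracting the two equations, we get
\[
\int\bbE^\ve(b)(e-e')\cdot(e-e')=(\ell_t-\ell_{t'})(\bu-\bu')+\int\big(\bbE^\ve(b')-\bbE^\ve(b)\big)e'\cdot(e-e').
\]
This gives the estimate for $e-e'$, and hence for $\sigma-\sigma'$ in $L^2(\Omega)$. Since $|B_\delta(x)\cap\Omega|$ is bounded below on $\overline\Omega$, the map $\sigma\mapsto N$ is Lipschitz from $L^2(\Omega)$ to the supremum norm.
\end{proof}

If $b$ depends on $t$, the solution is measurable in $t$, as one sees by applying the Lax--Milgram theorem in $L^2(0,T;\cH_\ve)$. We can therefore eliminate $\bu$. For $z\ge0$ put
\begin{equation}\label{src}
f^\ve(z)=\frac1\theta\int_{Y_M}r\big(z,m^\ve[z_5]\big)\,dy\ \text{ in }O_\ve,\qquad g^\ve(z)=\rho_\ve\,j\big(z,N^\ve[z_5]\big)\ \text{ on }\Sigma ,
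\end{equation}
where $m^\ve$ and $N^\ve$ are computed from the values of $z_5$ in $O_\ve$. The average over $y$ has an effect only for Model~II with $\ve=0$. Each of our four problems now says that $z$ solves linear diffusion equations with the sources \eqref{src}.

\subsection{The linear diffusion equation for given sources}

We start with the standard extension operator \cite{CSJP}. Let $P_0$ be the identity.

\begin{lemma}\label{l:ext}
There are linear extension operators $P_\ve$ from $O_\ve$ to $\Omega$ that are bounded, uniformly in $\ve$, on $L^1$, on $L^2$ and from $V$ to $\cV(\Omega)$. For $v\in V$, $s\in\{\frac32,2\}$ and $\eta>0$,
\begin{gather}
\|v\|_2\le C\|v\|_1^{2/5}\|v\|_{H^1}^{3/5},\label{nash}\\
\|v\|_{L^s(\Sigma)}^s\le C\|v\|_{2s-2}^{s-1}\|v\|_{H^1},\label{trace}\\
\|v\|_4^2+\|v\|_{L^2(\Sigma)}^2\le\eta\|\nabla v\|_2^2+C_\eta\|v\|_2^2.\label{absorb}
\end{gather}
\end{lemma}

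\begin{proof}
The Lipschitz domain $Y_M$ has an extension operator $S$ that is bounded on $L^1$, $L^2$ and $H^1$ simultaneously \cite[Ch.~VI]{Stein}. Put $Pv=\bar v+S(v-\bar v)$ on $Y$, where $\bar v$ is the mean over $Y_M$. Then $\|\nabla Pv\|_{L^2(Y)}\le C\|\nabla v\|_{L^2(Y_M)}$ by Poincar\'e's inequality. Rescale $P$ and apply it in each complete cell, at each height $x_3$. The resulting operator $P_\ve$ commutes with $\partial_{x_3}$ and has the stated bounds.

Sobolev's inequality for $P_\ve v$ gives $\|v\|_6\le C\|v\|_{H^1}$. H\"older's inequality then gives \eqref{nash} and $\|v\|_4\le C\|v\|_2^{1/4}\|v\|_{H^1}^{3/4}$. The trace theorem in $W^{1,1}(\Omega)$, applied to $|P_\ve v|^s$, gives
\[
\int_\Sigma|v|^s\le C\int_\Omega|P_\ve v|^{s-1}\big(|P_\ve v|+|\nabla P_\ve v|\big),
\]
and \eqref{trace} follows by Cauchy--Schwarz. Young's inequality now yields \eqref{absorb}.
\end{proof}

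For the $i$th component, consider $w\in L^2(0,T;V)\cap H^1(0,T;V')$ with $w(0)=w_0$ and
\begin{equation}\label{lin}
\int_0^T\langle\partial_tw,\varphi\rangle\,dt+\int_{(O_\ve)_T}D_i^\ve\nabla w\cdot\nabla\varphi=\int_{(O_\ve)_T}f\varphi+\int_{\Sigma_T}g\varphi\qquad\text{for all }\varphi\in L^2(0,T;V).
\end{equation}
For the immobile component this means $w(t)=w_0+\int_0^tf\,ds$. For a diffusing component and square integrable $w_0,f,g$, Lions' theorem \cite{LM} gives a unique solution. Testing with $w$ and using \eqref{trace}, we obtain
\begin{equation}\label{energy}
\|w\|_{L^2(0,T;V)}+\|\partial_tw\|_{L^2(0,T;V')}+h^{-1/2}\|\vartheta_hw-w\|_{L^2((O_\ve)_{T-h})}\le C\big(\|w_0\|_{L^2}+\|f\|_{L^2}+\|g\|_{L^2}\big).
\end{equation}
The third term is controlled by the first two, since
\[
\|\vartheta_hw-w\|_{L^2}^2\le\|\vartheta_hw-w\|_{L^2(V')}\|\vartheta_hw-w\|_{L^2(V)}\le2h\|\partial_tw\|_{L^2(V')}\|w\|_{L^2(V)} .
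\]
We shall also use the standard identity $\langle\partial_tw,w^+\rangle=\frac12\frac d{dt}\|w^+\|_2^2$.

The next lemma replaces all uses of the Alikakos iteration.

\begin{lemma}\label{l:key}
If $w_0\in L^\infty(O_\ve)$, $f\in L^\infty(0,T;L^q(O_\ve))$ and $g\in L^\infty(\Sigma_T)$, then the solution of \eqref{lin} satisfies
\[
\|w(t)\|_\infty\le\|w_0\|_\infty+C\int_0^t(t-s)^{-5/6}\big(\|f(s)\|_q+\|g(s)\|_{L^\infty(\Sigma)}\big)\,ds .
\]
For a.e.\ $t$ the same bound holds for the trace of $w(t)$ on $\Sigma$.
\end{lemma}

\begin{proof}
For the immobile component $q=\infty$ and the claim is immediate. Otherwise, let $\mathcal A$ be the non-negative self-adjoint operator in $L^2(O_\ve)$ defined by the form $\int D_i^\ve\nabla v\cdot\nabla\varphi$ on $V$. Take $v_0\in L^2(O_\ve)$ with $v_0\ge0$ and $\int v_0=1$, and let $v(t)=\exp(-t\mathcal A)v_0$. Testing the equation for $v$ with $v^-$ and with $1$ shows that $v(t)\ge0$ and $\|v(t)\|_1=1$.

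By \eqref{nash}, the function $\mu(t)=e^{-2t}\|v(t)\|_2^2$ satisfies
\[
\mu'\le-c\,e^{-2t}\|v\|_{H^1}^2\le-c'\mu^{5/3},
\]
with $c,c'>0$. Thus $(\mu^{-2/3})'\ge\frac23c'$, and $\|v(t)\|_2\le Ct^{-3/4}$ on $(0,T]$. The spectral theorem gives
\[
\|v(t)\|_{H^1}\le Ct^{-1/2}\|v(t/2)\|_2\le Ct^{-5/4}.
\]
By \eqref{trace} with $s=\frac32$, we have $\|v\|_{L^1(\Sigma)}\le C\|v\|_1^{1/3}\|v\|_{H^1}^{2/3}$. Altogether,
\[
\|v(t)\|_2+\|v(t)\|_{L^1(\Sigma)}\le Ct^{-5/6},\qquad 0<t\le T .
\]
Now test \eqref{lin} on $(0,t)$ with $s\mapsto v(t-s)$. As $D_i^\ve$ is symmetric, the gradient terms cancel and
\[
\int_{O_\ve}w(t)v_0=\int_{O_\ve}w_0\,v(t)+\int_0^t\Big(\int_{O_\ve}f(s)v(t-s)+\int_\Sigma g(s)v(t-s)\Big)ds .
\]
Take absolute values, use $\|f\|_2\le C\|f\|_q$, and take the supremum over $v_0$. Finally, an $H^1$-function bounded by $K$ has its trace bounded by $K$.
\end{proof}

Let $X_\ve=L^\infty((O_\ve)_T)^5\times L^\infty(\Sigma_T)^5$. We regard $\zeta\in X_\ve$ as a function on $(0,T)\times(O_\ve\cup\Sigma)$ whose bulk and boundary values are unrelated. We write $|\zeta(t)|_\infty$ for the essential supremum of both at time $t$. A solution of \eqref{lin} is identified with the pair formed by itself and its trace.

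\begin{lemma}\label{l:fix}
Let $f:X_\ve\to L^\infty(0,T;L^q(O_\ve))^5$ and $g:X_\ve\to L^\infty(\Sigma_T)^5$ satisfy, at a.e.\ time $t$,
\begin{gather*}
\|f(0)\|_q+\|g(0)\|_{L^\infty(\Sigma)}\le L,\\
\|f(\zeta)-f(\zeta')\|_q+\|g(\zeta)-g(\zeta')\|_{L^\infty(\Sigma)}\le L\,|\zeta(t)-\zeta'(t)|_\infty .
\end{gather*}
Let $(\Phi\zeta)_i$ be the solution of \eqref{lin} with data $z_{0,i}$, $f_i(\zeta)$, $g_i(\zeta)$. Then $\Phi:X_\ve\to X_\ve$ has exactly one fixed point $z$, and
\[
\|z-\Phi^k0\|_{X_\ve}\le C_L2^{-k}\qquad\text{for all }k\ge0 .
\]
\end{lemma}

\begin{proof}
Use the equivalent norm $\|\zeta\|_{(\lambda)}=\|e^{-\lambda t}\zeta\|_{X_\ve}$. By Lemma~\ref{l:key}, $\|\Phi0\|_{(\lambda)}\le C(1+L)$ and
\[
\|\Phi\zeta-\Phi\zeta'\|_{(\lambda)}\le CL\int_0^\infty s^{-5/6}e^{-\lambda s}\,ds\ \|\zeta-\zeta'\|_{(\lambda)}=C'L\lambda^{-1/6}\|\zeta-\zeta'\|_{(\lambda)} .
\]
Choose $\lambda$ with $C'L\lambda^{-1/6}=\frac12$ and apply Banach's fixed-point theorem.
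\end{proof}

\subsection{The coupled system. Proof of Theorem~\ref{th1}}

For $0<R\le\infty$ let $\pi_R$ replace each component $z_i$ by $\min(z_i^+,R)$. The \emph{$R$-truncated problem} is the system of the five equations \eqref{lin}, with initial value $z_0$ and sources $f^\ve(\pi_Rz)$, $g^\ve(\pi_Rz)$. For $R=\infty$ its non-negative solutions are exactly the non-negative weak solutions of the original problem.

\begin{lemma}\label{l:bound}
There is a constant $M>0$, independent of $\ve\ge0$ and $R\in(0,\infty]$, such that every non-negative solution of the $R$-truncated problem satisfies $z_i\le M$ for all $i$.
\end{lemma}

\begin{proof}
We take the three blocks $I$ of Assumption~\ref{ass}(6) in order. Suppose the components in the earlier blocks are bounded by $K$. By that assumption, Lemma~\ref{l:el} and $0\le\pi_Rz\le z$, we have for $i\in I$
\[
f_i^\ve(\pi_Rz)\le\alpha\Big(1+\sum_{l\in I}z_l\Big),\qquad g_i^\ve(\pi_Rz)\le L\Big(1+\sum_{l\in I}z_l\Big).
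\]
Here $\alpha=C_K\theta^{-1}\int_{Y_M}(1+|m|)\,dy$ satisfies $\|\alpha(t)\|_q\le L$, and $L$ depends only on $K$ and the data.

Keep $\alpha$ fixed. Apply Lemma~\ref{l:fix} to the affine sources $\alpha(1+\sum_{l\in I}\zeta_l)$ and $L(1+\sum_{l\in I}\zeta_l)$ for $i\in I$, and to zero sources for $i\notin I$. With $k=0$ it gives a solution $Z$, bounded by a constant that depends only on $K$ and the data. Test the difference of the equations for $z_i$ and $Z_i$ with $v_i=(z_i-Z_i)^+$ and sum over $i\in I$. For $v=(v_i)_{i\in I}$ this gives $v(0)=0$ and
\[
\frac12\frac d{dt}\|v\|_2^2+\sum_{i\in I}\int_{O_\ve}D_i^\ve\nabla v_i\cdot\nabla v_i\le3\int_{O_\ve}\alpha|v|^2+3L\int_\Sigma|v|^2 .
\]
The integral of $\alpha|v|^2$ is at most $L\|v\|_2^2$ in Model~I. In Model~II, where all components diffuse, it is at most $L\|v\|_4^2$. Only diffusing components enter the boundary integral. So \eqref{absorb} gives $\frac d{dt}\|v\|_2^2\le C\|v\|_2^2$. Hence $v=0$, that is, $z_i\le Z_i$ for $i\in I$.
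\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th1} and of the first assertion of Theorem~\ref{th2}]
Let $\ve\ge0$ and $\pi=\pi_M$. By Assumption~\ref{ass}(5) and Lemma~\ref{l:el}, at a.e.\ time,
\[
\|f^\ve(\pi\zeta)-f^\ve(\pi\zeta')\|_q\le C\big[(1+\|m\|_q)\,|\zeta-\zeta'|_\infty+\|m-m'\|_q\big]\le C|\zeta-\zeta'|_\infty ,
\]
where $m=m^\ve[(\pi\zeta)_5]$ and $m'=m^\ve[(\pi\zeta')_5]$. The same bound holds for $g^\ve$ in $L^\infty(\Sigma)$, and $f^\ve(0)$, $g^\ve(0)$ are bounded in these norms. So Lemma~\ref{l:fix} applies to the sources $f^\ve\circ\pi$, $g^\ve\circ\pi$. Call the resulting map $\Phi_\ve$ and its fixed point $z^\ve$. Then
\begin{equation}\label{picard}
\|z^\ve-\Phi_\ve^k0\|_{X_\ve}\le C2^{-k}\qquad\text{for all }k\ge0\text{ and }\ve\ge0 .
\end{equation}

Where $z_i^\ve<0$ we have $(\pi z^\ve)_i=0$, so the $i$th sources are non-negative there by Assumption~\ref{ass}(4). Testing with $(z_i^\ve)^-$ therefore gives $z_i^\ve\ge0$. Lemma~\ref{l:bound} with $R=M$ now gives $\pi z^\ve=z^\ve$, so $z^\ve$ solves the original problem. Conversely, by Lemma~\ref{l:bound} with $R=\infty$, every non-negative weak solution is bounded by $M$ and hence is a fixed point of $\Phi_\ve$. This proves existence and uniqueness.

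Estimate \eqref{est1} follows from Lemmas~\ref{l:el} and~\ref{l:bound}. The sources are bounded in $L^\infty(0,T;L^q(O_\ve))$ and $L^\infty(\Sigma_T)$, so \eqref{energy} gives \eqref{est2}. In Model~I, $q=\infty$ and $\partial_tb^\ve=f_5^\ve(z^\ve)$ is bounded. Lemma~\ref{l:el} then gives
\[
\|\bu^\ve(t+h)-\bu^\ve(t)\|_{\cW}\le C\big(h+\|\ell_{t+h}-\ell_t\|_{\cW'}\big).
\]
Since $\ell\in H^1(0,T;\cW')$, the difference quotients of $\bu^\ve$ are bounded in $L^2(0,T-h;\cW)$, which proves \eqref{est3}.
\end{proof}

\section{Convergence results and the derivation of the macroscopic equations}\label{s:conv}

Functions on $\Omega_M^\ve$ are extended by zero unless $P_\ve$ is written. We use three basic facts about unfolding and two-scale convergence \cite{Nguetseng,Allaire,CDG}. They also hold with $t$ as a parameter.

\begin{itemize}
\item[(U1)] $\int_{\Omega\times Y}\cT_\ve v=\int_{\Omega\setminus\Lambda_\ve}v$, and $\cT_\ve v\to v$ in $L^2(\Omega\times Y)$ for $v\in L^2(\Omega)$. Consequently, $\|v^\ve-v\|_{L^2(\Omega_M^\ve)}\to0$ implies $\cT_\ve v^\ve\to v$ in $L^2(\Omega\times Y_M)$.
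\item[(U2)] If $v^\ve$ is bounded in $L^2(\Omega)$ and $\cT_\ve v^\ve\wto v$ in $L^2(\Omega\times Y)$, then $\int_\Omega v^\ve\phi(x,\hat x/\ve)\,dx\to\int_{\Omega\times Y}v\phi$ for all $\phi\in L^2(\Omega;C_{\rm per}(Y))$. In particular, $v^\ve\wto\int_Yv\,dy$ in $L^2(\Omega)$.
\item[(U3)] If $v^\ve\wto v$ in $H^1(\Omega)$, then along a subsequence $\cT_\ve\nabla v^\ve\wto\nabla v+\hat\nabla\hat v$ in $L^2(\Omega\times Y)$, for some $\hat v\in L^2(\Omega;H^1_{\rm per}(Y)/\bbR)$.
\end{itemize}
Fact (U3) is the usual three-dimensional statement, averaged over the third cell variable.

\subsection{Convergence results for the linear problems}

\begin{lemma}\label{l:hel}
Let $b^\ve:\Omega^\ve_{M,T}\to[0,M]$ and $b^0:\Omega_T\to[0,M]$ satisfy $\|b^\ve-b^0\|_{L^2(\Omega^\ve_{M,T})}\to0$. For $\ve\ge0$ let $\bu^\ve,e^\ve,N^\ve$ be given by \eqref{el} with $b=b^\ve$. Then $\bu^\ve\wto\bu^0$ weakly$^*$ in $L^\infty(0,T;\cW)$, $\cT_\ve e^\ve\to e^0$ in $L^2(\Omega_T\times Y)$, and $N^\ve\to N^0$ in $L^2(\Omega_T)$ and $L^2(\Sigma_T)$.
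\end{lemma}

\begin{proof}
Every sequence $\ve\to0$ has a subsequence along which $\|b^\ve(t)-b^0(t)\|_{L^2(\Omega^\ve_M)}\to0$ for a.e.\ $t$. By the bounds of Lemma~\ref{l:el} and dominated convergence, it is enough to work at such a time $t$ and to prove that $\bu^\ve\wto\bu^0$ in $\cW$, $\cT_\ve e^\ve\to e^0$ in $L^2(\Omega\times Y)$, and $N^\ve\to N^0$ at every point of $\overline\Omega$.

The tensors $\bbE_\ve^\sharp=\cT_\ve(\bbE^\ve(b^\ve))$ equal $\bbE(\cT_\ve b^\ve,y)$ for $x\notin\Lambda_\ve$. By (U1) they converge to $\bbE^0(b^0)$ boundedly and in measure. By (U3), along a further subsequence, $\bu^\ve\wto\bu$ and $\cT_\ve e^\ve\wto e=\be(U)$ for some $U=(\bu,\hat\bu)\in\cH_0$. Hence $\sigma^\ve=\bbE^\ve(b^\ve)e^\ve$ satisfies
\[
\cT_\ve\sigma^\ve=\bbE_\ve^\sharp\,\cT_\ve e^\ve\wto\bbE^0(b^0)e .
\]
Test \eqref{el} with $\bpsi+\ve\hat\bpsi(x,\hat x/\ve)-c_\ve$, where $\bpsi\in\cW$, $\hat\bpsi\in C_c^\infty(\Omega;C^\infty_{\rm per}(Y))^3$, and $c_\ve=O(\ve)$ is the mean of the second term. This function lies in $\cW$, because $\hat\bpsi$ has compact support. By (U2) and density, $U$ solves \eqref{el} for $\ve=0$. So $\bu=\bu^0$ and $e=e^0$, and no further subsequence was needed. By (U2), $\sigma^\ve\wto\int_Y\bbE^0(b^0)e^0\,dy$ in $L^2(\Omega)$, which gives the pointwise convergence of $N^\ve$.

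Finally, (U1) gives $\int\cT_\ve\sigma^\ve\cdot\cT_\ve e^\ve\le\int_\Omega\sigma^\ve\cdot e^\ve=\ell_t(\bu^\ve)$. Therefore, with integrals over $\Omega\times Y$,
\[
\int\bbE_\ve^\sharp(\cT_\ve e^\ve-e^0)\cdot(\cT_\ve e^\ve-e^0)\le\ell_t(\bu^\ve)-2\int\cT_\ve\sigma^\ve\cdot e^0+\int\bbE_\ve^\sharp e^0\cdot e^0 .
\]
The right-hand side tends to $\ell_t(\bu^0)-\int\bbE^0(b^0)e^0\cdot e^0=0$. The tensors $\bbE^\sharp_\ve$ are uniformly positive definite outside $\Lambda_\ve\times Y$. On that set $\cT_\ve e^\ve=0$ and the $L^2$-norm of $e^0$ tends to zero. Thus $\cT_\ve e^\ve\to e^0$ strongly.
\end{proof}

\begin{lemma}\label{l:hdiff}
For a diffusing component and $\ve\ge0$, let $w^\ve$ solve \eqref{lin} with data $z_{0,i},f^\ve,g^\ve$. Suppose that $f^\ve\wto\theta f^0$ in $L^2(\Omega_T)$ and $g^\ve\to\theta g^0$ in $L^2(\Sigma_T)$. Then $P_\ve w^\ve\to w^0$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(\Omega_T)$ and $L^2(\Sigma_T)$, and $\cT_\ve\nabla w^\ve\wto\nabla w^0+\hat\nabla v_i^{\nabla w^0}$ in $L^2(\Omega_T\times Y_M)$.
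\end{lemma}

\begin{proof}
By \eqref{energy} and Lemma~\ref{l:ext}, $P_\ve w^\ve$ is bounded in $L^2(0,T;\cV(\Omega))$, and its time increments tend to zero in $L^2$ as $h\to0$, uniformly in $\ve$. Such a family is relatively compact in $L^2(\Omega_T)$ \cite[Theorem~5]{Simon}. So a subsequence converges to some $w$, weakly in $L^2(0,T;\cV(\Omega))$, strongly in $L^2(\Omega_T)$, and by \eqref{trace} strongly in $L^2(\Sigma_T)$. By (U3) we may assume that $\cT_\ve\nabla w^\ve\wto\chi_{Y_M}(\nabla w+\hat\nabla\hat w)$.

Test \eqref{lin} with $\varphi+\ve\hat\varphi(t,x,\hat x/\ve)$, where $\varphi\in H^1(0,T;\cV(\Omega))$, $\varphi(T)=0$ and $\hat\varphi\in C_c^\infty(\Omega_T;C_{\rm per}^\infty(Y))$. Integrate by parts in $t$ and use (U1) and (U2). In the limit,
\[
\int_{\Omega_T\times Y_M}D_i(\nabla w+\hat\nabla\hat w)\cdot(\nabla\varphi+\hat\nabla\hat\varphi)
=\theta\Big[\int_\Omega z_{0,i}\varphi(0)+\int_{\Omega_T}(w\,\partial_t\varphi+f^0\varphi)+\int_{\Sigma_T}g^0\varphi\Big].
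\]
Taking $\varphi=0$ gives $\hat\nabla\hat w=\hat\nabla v_i^{\nabla w}$ in $Y_M$, by \eqref{cell}. Taking $\hat\varphi=0$ then gives \eqref{lin} for $\ve=0$, with its initial condition. Hence $w=w^0$, and the whole family converges.
\end{proof}

\subsection{Passage to the limit in the iteration. Proof of Theorem~\ref{th2}}

For $\zeta^\ve\in X_\ve$ and $\zeta^0\in X_0$ put
\[
d_\ve(\zeta^\ve,\zeta^0)=\|\zeta^\ve-\zeta^0\|_{L^2(\Omega^\ve_{M,T})}+\|\zeta^\ve-\zeta^0\|_{L^2(\Sigma_T)} .
\]

\begin{lemma}\label{l:step}
If $d_\ve(\zeta^\ve,\zeta^0)\to0$, then $d_\ve(\Phi_\ve\zeta^\ve,\Phi_0\zeta^0)\to0$. Moreover, the diffusing components of $\Phi_\ve\zeta^\ve$ converge as in Lemma~\ref{l:hdiff}.
\end{lemma}

\begin{proof}
Since $\Phi_\ve=\Phi_\ve\circ\pi$ and $\pi$ is Lipschitz, we may assume that all $\zeta^\ve$ take values in $[0,M]^5$. For $\ve\ge0$ let $m^\ve$, $N^\ve$, $f^\ve$, $g^\ve$ be the signals and sources that belong to $\zeta^\ve$. Lemma~\ref{l:hel} and Assumption~\ref{ass}(5) give $g^\ve\to\theta g^0$ in $L^2(\Sigma_T)$. In both models Lemma~\ref{l:hel} and (U1) give $\cT_\ve m^\ve\to m^0$ in $L^2(\Omega_T\times Y)$. For $x\notin\Lambda_\ve$ and $y\in Y_M$,
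\[
\big|\cT_\ve f^\ve-r(\zeta^0,m^0)\big|\le C\big[(1+|m^0|)\,|\cT_\ve\zeta^\ve-\zeta^0|+|\cT_\ve m^\ve-m^0|\big].
\]
The factor $|\cT_\ve\zeta^\ve-\zeta^0|$ is bounded and tends to zero in measure, and $m^0\in L^2$. Hence $\cT_\ve f^\ve\to r(\zeta^0,m^0)$ in $L^2(\Omega_T\times Y_M)$. By (U2), $f^\ve\wto\theta f^0$ in $L^2(\Omega_T)$, and Lemma~\ref{l:hdiff} applies to every diffusing component.

For the immobile component, Assumption~\ref{ass}(5) gives directly
\[
\|f_5^\ve-f_5^0\|_{L^2(\Omega^\ve_{M,T})}\le C\big(d_\ve(\zeta^\ve,\zeta^0)+\|N^\ve-N^0\|_{L^2(\Omega_T)}\big)\to0,
\]
and it remains to integrate in time.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th2}]
The macroscopic solution $z=z^0$ was constructed in Section~\ref{s:exist}. By Lemma~\ref{l:step} and induction, $d_\ve(\Phi_\ve^k0,\Phi_0^k0)\to0$ for every fixed $k$. By \eqref{picard},
\[
d_\ve(z^\ve,z^0)\le C2^{-k}+d_\ve(\Phi_\ve^k0,\Phi_0^k0).
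\]
Letting first $\ve\to0$ and then $k\to\infty$, we obtain $d_\ve(z^\ve,z^0)\to0$. The remaining convergences follow from Lemma~\ref{l:hel} with $b^\ve=z_5^\ve$, where $e^0=\bbW(b,y)\be(\bu)$, and from Lemma~\ref{l:step} with $\zeta^\ve=z^\ve=\Phi_\ve z^\ve$.
\end{proof}

\section{Summary}\label{s:sum}

The four main theorems of \cite{PS} follow from the linear estimate of Lemma~\ref{l:key}, Banach's fixed-point theorem, and the homogenization of two linear equations. The contraction takes place in $L^\infty$, where the coupling is Lipschitz. The limit $\ve\to0$ is taken in $L^2$, where the coupling only has to be continuous. The uniform rate \eqref{picard} connects the two. The hypothesis $b_0\in H^1(\Omega)$ of \cite{PS} is not needed, and the time regularity of the loads is used only for the bound on $\partial_t\bu^\ve$ in \eqref{est3}.

\end{document}
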